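\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{{\Large\bf Short proofs of survival and extinction for the contact process on dynamical random trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on a graph whose edges open and close at rates determined by the degrees of their endpoints. Cardona-Tob\'on, Ortgiese, Seiler and Sturm proved that on a supercritical Bienaym\'e-Galton-Watson tree with a sufficiently heavy offspring tail this process survives strongly at every infection rate, and that under a weaker tail condition it does so at large rates. We give a short, self-contained proof of this theorem in its full generality. One exponential moment bound shows that a vertex of high degree retains the infection, and a scalar recursion for round trips between such vertices then yields strong survival. We also obtain their criterion for extinction and non-explosion on general graphs by directly counting transmissions.\\[0.5em]
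{\footnotesize\textit{2020 Mathematics Subject Classification --} Primary 60K35, Secondary 05C80, 82C22}
\end{abstract}

\section{Introduction}

The contact process of Harris \cite{Harris} describes an infection that confers no immunity. Infected vertices of a graph recover at rate one and infect each neighbour at rate $\lambda$. On an infinite graph the infection may die out, survive \emph{weakly} by persisting somewhere, or survive \emph{strongly} by returning to its origin at arbitrarily late times. We refer to \cite{Liggett} for the classical theory.

When degrees are unbounded, vertices of high degree store the infection for a long time and can remove the subcritical phase. Pemantle \cite{Pemantle} exploited this on Bienaym\'e-Galton-Watson (BGW) trees. Huang and Durrett \cite{HD} extended his argument to all supercritical offspring laws without exponential moments, and Bhamidi, Nam, Nguyen and Sly \cite{BNNS} proved that a subcritical phase exists for all other laws. Bartha, Komj\'athy and Valesin \cite{BKV} studied infection rates that decrease with the degrees.

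A second line of work lets the graph change in time. Linker and Remenik \cite{LR} treated dynamical percolation on $\mathbb Z$. Jacob and M\"orters \cite{JM} and Jacob, Linker and M\"orters \cite{JLM} treated evolving scale-free networks, where fast updating weakens the vertices of high degree. Cardona-Tob\'on, Ortgiese, Seiler and Sturm \cite{COSS} introduced degree-dependent dynamical percolation as an environment on infinite graphs. Their central theorem gives tail conditions for strong survival on BGW trees. They complement it with a criterion for extinction on general graphs.

The purpose of this article is to give a much shorter proof of the survival theorem. As the extinction criterion also has a short proof, we include it. Both statements are due to \cite{COSS}. We use no lemma from that paper, nor any other estimate on the contact process from the literature. Section~\ref{sec:discussion} compares the proofs and identifies the ideas that we have borrowed.

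\section{Model dynamics}

Let $G=(V,E)$ be a connected, locally finite graph with root $\rho$, and write $d_x$ for the degree of $x$. Fix symmetric functions $p:\IN^2\to[0,1]$ and $v:\IN^2\to(0,\infty)$. For an edge $e=\{x,y\}$ put
\[
p_e=p_{xy}=p(d_x,d_y)\qquad\text{and}\qquad v_e=v_{xy}=v(d_x,d_y).
\]
The edges evolve independently. The edge $e$ is updated at rate $v_e$. At time $0$ and at each update it is resampled, to be open with probability $p_e$ and closed otherwise, so its state is stationary in time. Infected vertices recover at rate $1$ and pass the infection through each open edge at rate $\lambda>0$. We write $\bfC_t$ for the set of infected vertices at time $t$. As in \cite{COSS}, this is called the \emph{contact process on a dynamical graph} (CPDG).

With $\bfC_0=\{\rho\}$, the critical values are
\begin{align*}
\lambda_1(G)&=\inf\{\lambda>0:\ \IP(\bfC_t\ne\emptyset\text{ for all }t)>0\},\\
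\lambda_2(G)&=\inf\{\lambda>0:\ \IP(\rho\in\bfC_t\text{ for arbitrarily large }t)>0\}.
\end{align*}
Clearly $\lambda_1(G)\le\lambda_2(G)$.

For the result on trees we assume that there are $\alpha\ge0$ and $\eta\in\IR$ such that for each $m\in\IN$, with suitable $\kappa_1,\nu_1,\nu_2>0$ depending on $m$,
\begin{equation}\label{eq:kernel}
p(n,m)\ge\kappa_1n^{-\alpha}\qquad\text{and}\qquad \nu_1n^{\eta}\le v(n,m)\le\nu_2n^{\eta}\qquad\text{for all }n\ge m.
\end{equation}
In \cite{COSS} it is also assumed that $p$ satisfies a matching upper bound and that $p$ and $v$ are monotone. We do not need this.

\section{Main results}

We begin with the statement for general graphs, which is \cite[Theorem~3.1]{COSS}.

\begin{theorem}\label{thm:ext}
Suppose that $\underline v:=\inf_{e\in E}v_e>0$, and that there are $W:\IN\to[1,\infty)$ and $K<\infty$ such that for all $x\in V$,
\begin{equation}\label{eq:W}
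\sum_{y\sim x}W(d_y)\,p_{xy}\le K\,W(d_x)\qquad\text{and}\qquad\sum_{y\sim x}\frac{p_{xy}}{v_{xy}^2}\le K.
\end{equation}
Then $\lambda_1(G)>0$. Moreover, for every $\lambda>0$ and every finite $\bfC_0$, almost surely $|\bfC_t|<\infty$ for all $t\ge0$.
\end{theorem}

Now let the graph be a BGW tree $\cT$ with offspring variable $\zeta$. We write $\IP_\cT$ for the law of the process given the tree and $\IP$ for the joint law. The critical values defined with $\IP_\cT$ are $\lambda_i(\cT)$, and those defined with $\IP$ are $\lambda_i$. The following is \cite[Theorem~3.4]{COSS} and is our main concern.

\begin{theorem}\label{thm:surv}
Suppose that $\IE[\zeta]\in(1,\infty]$ and that \eqref{eq:kernel} holds.
\begin{itemize}
\item[(i)] If $\displaystyle\limsup_{N\to\infty}\frac{\log\IP(\zeta=N)}{N^{1-\alpha-2(\eta\vee0)}}=0$, then $\lambda_1=\lambda_2=0$.
\item[(ii)] If $\displaystyle\limsup_{N\to\infty}\frac{\log\IP(\zeta=N)}{N^{1-\alpha}}=0$, then $\lambda_1\le\lambda_2<\infty$.
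\end{itemize}
The same conclusions hold for $\lambda_1(\cT)$ and $\lambda_2(\cT)$, almost surely on $\{|\cT|=\infty\}$.
\end{theorem}

\subsection{Heuristics for general graphs}

As long as no infection has crossed an edge $e$ since its last update, it is open with probability at most $p_e$. First crossings therefore occur at rate at most $\lambda p_e$. A further crossing before the next update requires a recovery followed by an infection attempt, all within a time of order $1/v_e$. This happens at most $\lambda/v_e^2$ times on average. The two conditions in \eqref{eq:W} control these two contributions.

\subsection{Heuristics for the tree}

Call a vertex with $N$ children a star, and let $\gamma$ be the exponent of $N$ in the hypothesis. A star keeps the infection for a time $\exp(cN^\gamma)$, while an attempt to cross a path of length $r$ succeeds with probability at least $\exp(-Br)$. If $r$ is a small multiple of $N^\gamma$, a star thus infects a given star at distance $r$ with probability at least $1/3$. The tail hypothesis allows us to choose $N$ so that on average more than $9$ stars lie at distance $r$ below it. Since $9\cdot\frac13\cdot\frac13=1$, the number of round trips to these stars and back has mean greater than one. Nesting such trips brings the infection back to the first star at arbitrarily late times.

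\bigskip\noindent
\textbf{Outline of the article.} Section~\ref{sec:discussion} relates our arguments to earlier ones, and Section~\ref{sec:prelim} sets up the graphical representation. Theorem~\ref{thm:ext} is proved in Section~\ref{sec:general} and Theorem~\ref{thm:surv} in Section~\ref{sec:tree}. These last two sections are independent of each other.

\section{Discussion}\label{sec:discussion}

To our knowledge, the only earlier proofs of the two theorems are those of \cite{COSS}. Their proof of Theorem~\ref{thm:surv} consists of thirteen lemmas and draws on \cite{JLM} and \cite{Pemantle}. Ours has four lemmas and treats (i) and (ii) together. We keep the strategy of moving from star to star, which is due to Pemantle \cite{Pemantle}.

\medskip\noindent
\textbf{Survival on a star.} The time blocks, the good neighbours and the requirement that the centre be infected for half of each block come from \cite{JLM}, as presented in \cite{COSS}. A static predecessor is \cite[Lemma~3.1]{MVY}. In \cite{COSS} one conditions on a lasting supply of good neighbours, builds up a reservoir of infected ones, and then appeals to the argument of \cite{JLM} to maintain it. Lemma~\ref{lem:star} replaces these three stages by one exponential moment computation, valid for all $\lambda$.

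\medskip\noindent
\textbf{Returning to the root.} The proofs in \cite{Pemantle,HD,COSS} use a recursive inequality for $\IP(\rho\in\bfC_t)$, so the infection has to be located at prescribed times. For the penalised process, \cite{BKV} uses a renormalisation along a row of stars. Our recursion is a variant of Pemantle's, for the probability of an infection at \emph{some} time after $k$. It is close in spirit to the round trip criterion for strong survival on regular trees of Lalley and Sellke \cite{LS}. No timing is needed, and one lemma serves for both directions of the trip. We do not obtain the bound $\liminf_t\IP(\rho\in\bfC_t)>0$, which appears in the proof in \cite{COSS} but is not part of the theorem.

The return journey starts at a random time, at which the edges around a star might be atypical. We avoid this problem by reserving half of the children of each star for the return. Low-degree vertices are also divided according to their role in \cite{JLM}.

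\medskip\noindent
\textbf{Extinction.} In \cite{COSS}, following \cite{JM,JLM}, the CPDG is coupled to a wait-and-see process, for which a supermartingale is constructed. We retain their distinction between used and unused edges, but need neither the auxiliary process nor the supermartingale. We do not revisit the comparison results \cite[Propositions~3.3 and~3.5]{COSS}.

\section{Preliminaries}\label{sec:prelim}

The graphical representation consists of the following independent objects.
\begin{itemize}
\item Each vertex carries a Poisson process of \emph{recovery marks} with rate $1$.
\item Each ordered pair of neighbours carries a Poisson process of \emph{arrows} with rate $\lambda$.
\item Each edge $e$ carries a Poisson process of \emph{updates} with rate $v_e$, which cuts $[0,\infty)$ into \emph{epochs}. Each epoch has an independent Bernoulli$(p_e)$ \emph{coin}, and $e$ is open during the epoch if the coin shows $1$.
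\end{itemize}
The updates that start an open epoch and those that start a closed one are called \emph{opening} and \emph{closing marks}. They form independent Poisson processes with rates $v_ep_e$ and $v_e(1-p_e)$.

An infection path runs forward in time, avoids recovery marks, and follows finitely many arrows, each on an edge that is open at that moment. The set $\bfC_t$ consists of the vertices reached at time $t$ by a path from $\bfC_0$. The process \emph{restricted to} a subgraph uses only paths in that subgraph, with $p_e$ and $v_e$ unchanged. Restricting the process or closing edges can only decrease $\bfC_t$, and the full process is the increasing limit of its restrictions to finite subgraphs. In \cite{COSS} a single Poisson process serves both directions of an edge. This gives the same Markov chain on each finite subgraph, and hence the same process in the limit.

A vertex receives finitely many arrows in bounded time, so the first time after a given one at which it is infected is attained whenever it is finite. We use the strong Markov property of the Poisson processes at such times. We also use stationarity in the following form: if a random time is independent of some part of the representation, then that part has its original law when viewed from this time.

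\section{Proofs in the general graph setting}\label{sec:general}

Fix a finite set $\bfC_0$ and $\theta>0$, and restrict the process to a finite subgraph $H$ containing $\bfC_0$. A \emph{transmission} from $y$ to $x$ is an arrow from $y$ to $x$ at a time when the edge is open, $y$ is infected and $x$ is healthy. Let
\[
A_x=\int_0^\infty\ee^{-\theta t}\,\IP(x\in\bfC_t)\dd t\qquad\text{and}\qquad n_x=\IE\Big[\sum_t\ee^{-\theta t}\Big],
\]
where the sum runs over the times of transmissions to $x$. Every period of infection has an exponential length with mean one, so
\begin{equation}\label{eq:An}
(1+\theta)A_x=\1_{\{x\in\bfC_0\}}+n_x.
\end{equation}

\begin{lemma}\label{lem:count}
For every vertex $x$ of $H$, with the sum taken over its neighbours in $H$,
\[
n_x\le\sum_{y\sim x}\Big(\lambda p_{xy}A_y+\frac{\lambda^2p_{xy}}{v_{xy}^2}(A_x+A_y)\Big).
\]
\end{lemma}

\begin{proof}
Call $e=\{x,y\}$ \emph{unused} at time $t$ if it has carried no transmission so far in the current epoch. Let $\omega$ be the coin of this epoch, and let $\bfC'$ be the process obtained by setting $\omega$ to $0$. Then $\bfC'$ is independent of $\omega$ and $\bfC'_t\subset\bfC_t$, with equality if $e$ is unused at time $t$. Hence
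\[
\IP(y\in\bfC_t,\ e\text{ open and unused at time }t)\le\IP(\omega=1,\ y\in\bfC'_t)\le p_e\,\IP(y\in\bfC_t).
\]
Arrows occur at rate $\lambda$. The transmissions from $y$ to $x$ that are the first on $e$ in their epoch therefore have expected total weight at most $\lambda p_eA_y$, where a transmission at time $t$ has weight $\ee^{-\theta t}$. Those from $x$ to $y$ have expected total weight at most $\lambda p_eA_x$.

Suppose that the first transmission of an epoch, in either direction, occurs at time $s$. Then $x$ is infected at time $s$. A further transmission from $y$ to $x$ in this epoch, at time $s+u$, requires an arrow at that time, and in $(s,s+u)$ a recovery mark at $x$ and no update of $e$. By the strong Markov property, the expected number of these transmissions is at most
\[
\int_0^\infty\lambda\,\ee^{-v_eu}(1-\ee^{-u})\dd u\le\frac{\lambda}{v_e^2},
\]
and each has weight at most $\ee^{-\theta s}$. Together, the later transmissions through $e$ contribute at most $\lambda p_e(A_x+A_y)\cdot\lambda/v_e^2$ to $n_x$.
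\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $b=\lambda K+\lambda^2K(1+\underline v^{-2})$ and $W_0=\sum_{x\in\bfC_0}W(d_x)$. Insert Lemma~\ref{lem:count} into \eqref{eq:An}, multiply by $W(d_x)$ and sum over $x$. We apply the first condition in \eqref{eq:W} and $v_{xy}\ge\underline v$ to the terms containing $A_y$, and the second condition to the term containing $A_x$. This gives
\[
(1+\theta)\sum_xW(d_x)A_x\le W_0+b\sum_xW(d_x)A_x.
\]
The sums are finite and $W\ge1$, so $\sum_xA_x\le W_0/(1+\theta-b)$ whenever $1+\theta>b$.

For small $\lambda$ we have $b<1$. Letting $H\uparrow G$ and $\theta\downarrow0$ gives $\int_0^\infty\IE|\bfC_t|\dd t<\infty$. Thus the process dies out almost surely, and $\lambda_1(G)>0$.

For arbitrary $\lambda$ take $\theta=b$. By \eqref{eq:An}, the probability that $x$ is infected at some time in $[0,t]$ is at most $\ee^{bt}(1+b)A_x$. Summing over $x$ and letting $H\uparrow G$ gives
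\[
\IE\Big|\bigcup_{s\le t}\bfC_s\Big|\le(1+b)\,\ee^{bt}\,W_0<\infty\qquad\text{for all }t,
\]
which excludes explosion.
\end{proof}

\section{Proofs in the tree setting}\label{sec:tree}

Fix $L\in\IN$ with $\mu_L:=\IE[\zeta\1_{\{\zeta<L\}}]>1$, and put $\phi=\IP(\zeta<L)>0$. Let $N\ge L$ be large. A vertex other than $\rho$ is \emph{small} if it has fewer than $L$ children, and a \emph{star} if it has exactly $N$ children. Set
\[
n=\Big\lfloor\frac{N-1}2\Big\rfloor,\qquad p_N=\min_{m\le L}p(N+1,m),\qquad T=\frac1{1+\max_{m\le L}v(N+1,m)}.
\]
The two parts of Theorem~\ref{thm:surv} differ only in the following choice.
\begin{itemize}
\item In case (i), let $\gamma=1-\alpha-2(\eta\vee0)$ and let $\lambda>0$ be arbitrary but fixed.
\item In case (ii), let $\gamma=1-\alpha$ and $\lambda=1/T\ge1$.
\end{itemize}
The hypothesis forces $\gamma>0$, since otherwise $N^{-\gamma}\log\IP(\zeta=N)\le\log\IP(\zeta=N)\to-\infty$. Below, $c$, $c_0$ and $B$ are positive constants that do not depend on $N$, and $c$ may change from line to line. By \eqref{eq:kernel} we have $p_N\ge cN^{-\alpha}$ and $cN^{-(\eta\vee0)}\le T\le1$. Hence in both cases
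\begin{equation}\label{eq:Theta}
\Theta:=\ee^{-2}\phi\,n\,p_N\big(1-\ee^{-\lambda T/4}\big)^2\ge c_0N^\gamma.
\end{equation}

\subsection{Survival on a star}

Let $x$ be a star and $\Lambda$ a set of $n$ children of $x$. We call $\Lambda$ \emph{fresh} if the offspring numbers of its vertices are independent copies of $\zeta$ and, given these, the graphical representation on $\{x\}\cup\Lambda$ has the law described in Section~\ref{sec:prelim}. In particular its edges are stationary.

\begin{lemma}\label{lem:star}
Let $\Lambda$ be fresh, and consider the process started from $x$ and restricted to $\{x\}\cup\Lambda$. For every $t>0$, with probability at least
\[
\ee^{-1}-2\ee\,(t/T)\,\ee^{-\Theta},
\]
each interval of length $2$ in $[0,t]$ contains a time at which $x$ is infected.
\end{lemma}

\begin{proof}
Let $I_k=[kT,(k+1)T)$. Call $y\in\Lambda$ \emph{$k$-good} if $y$ is small, $\{x,y\}$ is open at time $kT$, and $I_k\cup I_{k+1}$ contains no update of this edge and no recovery mark of $y$. For fixed $k$ these events are independent over $y$, and by the choice of $T$ each has probability at least $\ee^{-2}\phi p_N$. Let $G_k$ be the number of $k$-good vertices.

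Let $Z_0$ be the part of $I_0$ before the first recovery mark of $x$, and define recursively:
\begin{itemize}
\item $S_k$ is the set of $k$-good vertices that receive an arrow from $x$ at a time in $Z_k$;
\item $Z_{k+1}$ is the set of $s\in I_{k+1}$ such that, for some $s'\in[(k+1)T,s]$, there is an arrow from $S_k$ to $x$ at time $s'$ and no recovery mark of $x$ in $[s',s]$.
\end{itemize}
By induction, $x$ is infected at all times in $Z_k$, and throughout $I_{k+1}$ the vertices of $S_k$ are infected and joined to $x$ by open edges. Let $E_k=\{\Leb(Z_k)\ge T/2\}$. We bound $\IP(E_k\setminus E_{k+1})$.

First condition on $Z_k$ and $S_k$, which do not depend on the arrows or on the recovery marks of $x$ during $I_{k+1}$. The arrows from $S_k$ to $x$ in $I_{k+1}$ have total rate $\beta=\lambda|S_k|$. The recovery marks of $x$ cut $I_{k+1}$ into $R+1$ pieces, where $R$ is Poisson with mean $T$. In each piece, $Z_{k+1}$ misses only the time before the first of these arrows. Given the recovery marks, $U=T-\Leb(Z_{k+1})$ is thus dominated by a sum of $R+1$ independent exponential variables with rate $\beta$. Therefore
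\[
\IE\big[\ee^{\beta U/2}\mid Z_k,S_k\big]\le\IE\big[2^{R+1}\big]=2\ee^{T}\le2\ee,
\]
which is also true if $\beta=0$. Markov's inequality gives
\[
\IP(E_{k+1}^c\mid Z_k,S_k)\le2\ee\cdot\ee^{-\lambda T|S_k|/4}=2\ee\,(1-a)^{|S_k|},\qquad\text{where }a=1-\ee^{-\lambda T/4}.
\]

Next condition on $Z_k$ and on the set of $k$-good vertices, which do not depend on the arrows leaving $x$ during $I_k$. The $k$-good vertices then belong to $S_k$ independently, with probability $1-\ee^{-\lambda\Leb(Z_k)}$. On $E_k$ this probability is at least $a$. Hence
\[
\IP(E_k\setminus E_{k+1})\le2\ee\,\IE\big[(1-a^2)^{G_k}\big]\le2\ee\,\big(1-\ee^{-2}\phi p_Na^2\big)^n\le2\ee\cdot\ee^{-\Theta}.
\]

Finally, $\IP(E_0)\ge\ee^{-T}\ge\ee^{-1}$. At most $t/T$ of the blocks $I_k$ lie in $[0,t]$, and every interval of length $2$ contains a block. A union bound completes the proof.
\end{proof}

\subsection{Passing the infection between stars}

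For an edge $e$ put
\[
w_e=\frac{(\lambda\wedge1)\,p_ev_e}{16\,\ee\,(1+v_e)^2},
\]
which is positive by \eqref{eq:kernel}.

\begin{lemma}\label{lem:path}
Fix the tree and a path in it with $r$ edges. Suppose that one end is infected at a stopping time $s$. Then, with conditional probability at least $\prod_ew_e$ given the past, the other end is infected through the path at some time in $[s,s+r]$. The product is over the edges of the path.
\end{lemma}

\begin{proof}
By the strong Markov property it suffices to treat a single edge $e$. Let $h=1/(1+v_e)\le1$. Whatever the state of $e$, the infection crosses it if the interval $(s,s+h]$ contains no closing mark, no recovery mark at the infected end, an opening mark in its first half, and an arrow from the infected end in its second half. These four events are independent. As $1-\ee^{-z}\ge z/2$ on $[0,1]$, they all occur with probability at least
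\[
\ee^{-1}\big(1-\ee^{-v_ep_eh/2}\big)\big(1-\ee^{-(\lambda\wedge1)h/2}\big)\ge w_e.\qedhere
\]
\end{proof}

A \emph{link} is a path with $r\ge2$ edges whose ends are stars and whose inner vertices are small. By \eqref{eq:kernel}, its two outer edges have $w_e\ge cN^{-\alpha-|\eta|}$ and its other edges have $w_e\ge c$. So there is a constant $B$, independent of $N$ and $r$, such that every link satisfies
\begin{equation}\label{eq:link}
\prod_ew_e\ge\ee^{-Br}\qquad\text{provided that }r\ge\log N.
\end{equation}
From now on all links have length
\[
r=\Big\lceil\frac{c_0N^\gamma}{3B}\Big\rceil,
\]
which exceeds $\log N$ for large $N$.

\begin{lemma}\label{lem:relay}
The following holds for all large $N$. Fix a link from $x$ to $z$, including the degrees of its vertices and the initial states of its edges. Let $\Lambda$ be a fresh set of $n$ children of $x$, disjoint from the link. Start the process from $x$ and restrict it to the union of $\Lambda$ and the link. Then with probability at least $1/3$ the star $z$ is infected at some time $t\ge1$.
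\end{lemma}

\begin{proof}
Let $m=\lceil\ee^{2Br}\rceil$ and $t_j=j(r+2)$. For $1\le j\le m$, the $j$th \emph{attempt} starts at the first time in $[t_j,t_j+2]$ at which $x$ is infected, if there is one. It \emph{fails} if $z$ is healthy throughout the following $r$ time units. Its outcome is known by time $t_{j+1}$.

By Lemma~\ref{lem:path} and \eqref{eq:link}, given the past up to time $t_j$, the $j$th attempt starts and fails with probability at most $1-\ee^{-Br}$. So all $m$ attempts start and fail with probability at most $(1-\ee^{-Br})^m\le\exp(-\ee^{Br})$. Lemma~\ref{lem:star} bounds from below the probability that all of them start. Some attempt therefore succeeds with probability at least
\[
\ee^{-1}-2\ee\,(t_{m+1}/T)\,\ee^{-\Theta}-\exp(-\ee^{Br}).
\]
We have $\log(t_{m+1}/T)=\frac23c_0N^\gamma+O(\log N)$. By \eqref{eq:Theta}, the bound tends to $\ee^{-1}>1/3$ as $N\to\infty$.
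\end{proof}

\subsection{Proof of Theorem \ref{thm:surv}}

Since $\mu_L>1$ and $r\ge c_0N^\gamma/(3B)$, the hypothesis of the theorem implies that $\mu_L^{r-1}\IP(\zeta=N)$ is unbounded in $N$. We now fix $N$ so large that Lemma~\ref{lem:relay} applies, and such that
\begin{equation}\label{eq:nine}
\mu_L^{r-1}\,\IP(\zeta=N)>9.
\end{equation}
Write $\cT_x$ for the subtree formed by $x$ and its descendants.

\begin{lemma}\label{lem:trip}
Let $x$ be a vertex conditioned to be a star. The process started from $x$ and restricted to $\cT_x$ infects $x$ at arbitrarily late times with positive probability.
\end{lemma}

\begin{proof}
For any star $y$, let $\Lambda_y^{\downarrow}$ consist of its children number $2,\dots,n+1$, and $\Lambda_y^{\uparrow}$ of its children number $n+2,\dots,2n+1$. Let $\cT_y^-$ be $\cT_y$ without the vertices of $\Lambda_y^\uparrow$ and their descendants. For $k\ge0$, let $u(k)$ be the probability that the process started from $x$ and restricted to $\cT_x^-$ infects $x$ at some time $t\ge k$. This probability includes the randomness of the tree, and it is the same for every star. We have $u(0)=1$, and it suffices to show that $\inf_ku(k)>0$. We bound $u(k+1)$ in terms of $u(k)$ by following a round trip.

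\medskip\noindent
\textbf{Going down.} A \emph{successor} of $x$ is a star joined to $x$ by a link that descends through the first child of $x$. There are at most $L^r$ successors, and their expected number is $\mu_L^{r-1}\IP(\zeta=N)$. For a successor $y$, consider the process started from $x$ and restricted to $\Lambda_x^\downarrow$ and the link to $y$. Let $\sigma_y$ be the first time at which it infects $y$, and let $J$ be the number of successors with $\sigma_y<\infty$. The set $\Lambda_x^\downarrow$ is fresh given the subtree of the first child. So Lemma~\ref{lem:relay} and \eqref{eq:nine} give $\IE[J]>3$.

\medskip\noindent
\textbf{Waiting below.} If $\sigma_y<\infty$, start a process from $y$ at time $\sigma_y$, restricted to $\cT_y^-$. Let $\tau_y$ be the first time $t\ge\sigma_y+k$ at which it infects $y$. If $\sigma_y=\infty$, put $\tau_y=\infty$.

The subtrees $\cT_y$ of the successors are disjoint. The set of successors and the times $\sigma_y$ involve nothing in these subtrees except that their roots have $N$ children. In particular, being first infection times, the $\sigma_y$ do not involve the recovery marks of the successors. Condition on the successors and on these times. By the branching property and stationarity, the events $\{\tau_y<\infty\}$ for the $J$ successors with $\sigma_y<\infty$ are independent and have probability $u(k)$. Thus $\tau=\min_y\tau_y$, with $\min\emptyset=\infty$, satisfies
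\[
\IP(\tau<\infty)=\IE\big[1-(1-u(k))^J\big].
\]

\medskip\noindent
\textbf{Coming back.} So far we have not looked at the reserved sets $\Lambda_y^\uparrow$ of the successors. To make this precise, let $\cG_s$ be generated by $\cT_x$ and its graphical representation up to time $s$, omitting for each successor $y$ the offspring numbers and marks of the vertices in $\cT_y\setminus\cT_y^-$ and everything on the edges incident to them. Then $\tau$ is a $(\cG_s)$-stopping time. On $\{\tau<\infty\}$, let $Y$ be the first successor in lexicographic order with $\tau_Y=\tau$.

Condition on $\cG_\tau$, which determines $Y$, and count time from $\tau$. The omitted variables are stationary, and given the successors they are independent of $\cG_\infty$. The future marks on the link from $Y$ to $x$, including the recovery marks of $Y$, are independent Poisson processes by the strong Markov property. Hence $\Lambda_Y^\uparrow$ is fresh, and Lemma~\ref{lem:relay} applies to $Y$, $\Lambda_Y^\uparrow$ and this link, whatever the states of the edges of the link. With conditional probability at least $1/3$, the vertex $x$ is infected at some time $t\ge\tau+1\ge k+1$.

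\medskip
All three parts of the trip lie in $\cT_x^-$. We have therefore shown that
\[
u(k+1)\ge F(u(k)),\qquad\text{where}\qquad F(s)=\tfrac13\,\IE\big[1-(1-s)^J\big].
\]
The polynomial $F$ does not depend on $k$ and is non-decreasing on $[0,1]$, with $F(0)=0$ and $F'(0)=\IE[J]/3>1$. Choose $\varepsilon\in(0,1]$ with $F(\varepsilon)\ge\varepsilon$. By induction, $u(k)\ge\varepsilon$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surv}]
For $x\ne\rho$, let $\pi_x$ be the $\IP_\cT$-probability that the process started from $x$ and restricted to $\cT_x$ infects $x$ at arbitrarily late times. This is a function of $\cT_x$. By Lemma~\ref{lem:trip} and $\IP(\zeta=N)>0$, the vertices of any generation after the root satisfy $\pi_x>0$ independently, with a fixed positive probability. The generation sizes of a supercritical BGW tree tend to infinity almost surely on $\{|\cT|=\infty\}$, see \cite[Chapter~I]{AN}. So almost every infinite tree contains a vertex $x$ with $\pi_x>0$.

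Fix such a tree and vertex, and let $w>0$ be the product of the $w_e$ along the path from $\rho$ to $x$. By Lemma~\ref{lem:path}, the infection started from $\rho$ reaches $x$ through this path with probability at least $w$. Its first arrival time is independent of the graphical representation on $\cT_x$. Given that it arrives, $x$ is thus infected at some time $t\ge k$ with probability at least $\pi_x$, for every $k$. Applying Lemma~\ref{lem:path} at the first such time gives
\[
\IP_\cT(\rho\in\bfC_t\text{ for some }t\ge k)\ge w^2\pi_x\qquad\text{for all }k.
\]
Letting $k\to\infty$ shows that the process survives strongly with positive probability.

Hence $\lambda_2(\cT)\le\lambda$ almost surely on $\{|\cT|=\infty\}$. As this event has positive probability, also $\lambda_2\le\lambda$. In case (i) the rate $\lambda>0$ was arbitrary, and in case (ii) it equals $1/T<\infty$. This proves both parts.
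\end{proof}

\end{document}
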